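# Comparison, existence and stability for nonlocal degenerate parabolic–hyperbolic Dirichlet problems with arbitrary Lévy measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exterior Dirichlet problem for $\partial_tu+\operatorname{div}f(u)=\mathcal L[b(u)]$ is well posed in bounded Lipschitz domains. The nonlinearities are merely continuous, and the Lévy measure is arbitrary, possibly nonsymmetric. For symmetric measures the bounded exterior datum need only be continuous at almost every boundary point. We also prove a comparison principle and an $L^1$ estimate for different exterior data. This extends the uniqueness theorem of Alibaud, Endal, Jakobsen and Mæhlen, and settles the existence question left open by Endal, Jakobsen and Mæhlen.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open. Put $M=(0,T)\times\mathbb R^d$, $Q=(0,T)\times\Omega$, $Q^c=M\setminus Q$ and $\Gamma=(0,T)\times\partial\Omega$. We study

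$$\partial_tu+\operatorname{div}f(u)=\mathcal L[b(u)]\ \text{ in }Q,\qquad u=g\ \text{ in }Q^c,\qquad u(0)=u_0\ \text{ in }\Omega, \tag{1.1}$$

where $b$ is nondecreasing and

$$\mathcal L\phi(x)=\int\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)1_{|z|<1}\big)\,d\mu(z),\qquad \mu\ge0,\quad\int(|z|^2\wedge1)\,d\mu<\infty .$$

### 1.1. Previous results

To our knowledge, the best results for (1.1) are those of [1, 2]. Both papers assume that $\partial\Omega$ is $C^2$, $f$ is locally Lipschitz, $b'\in BV_{\rm loc}$, $g$ has a bounded $C^2$ extension, and $\mu$ is symmetric.

- Alibaud, Endal, Jakobsen and Mæhlen [1] prove $\|u(t)-v(t)\|_{L^1(\Omega)}\le\|u_0-v_0\|_{L^1(\Omega)}$ for entropy solutions with the *same* exterior datum.
- Endal, Jakobsen and Mæhlen [2] prove existence if, in addition, $\mu$ is finite or the symbol of $-\mathcal L$ tends to infinity at infinity.

The remaining case of existence is explicitly left open in [2]. It contains, for example, $\mathcal L=-(-\partial_{x_1}^2)^{s}$, $0<s<1$, when $d\geq2$. That paper also points out the lack of an $L^1$ contraction incorporating the exterior data.

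### 1.2. Setting

Throughout, $\Omega$ is a bounded Lipschitz open set, $f\in C(\mathbb R;\mathbb R^d)$, $b\in C(\mathbb R)$ is nondecreasing, $\mu$ is any Lévy measure, and $u_0\in L^\infty(\Omega)$.

For $g\in L^\infty(Q^c)$ and $p\in\Gamma$, let $g^*(p)$ and $g_*(p)$ be the essential upper and lower limits of $g$ at $p$. These functions are upper and lower semicontinuous, respectively. Where they agree, we write $g_\Gamma$ for their value.

Call a set $N\subset\Gamma$ **negligible** if

- it is $dt\,d\sigma$-null, when $\mu$ is symmetric ($\sigma$ is surface measure);
- it lies in $E\times\partial\Omega$ with $|E|=0$, when $\mu$ is not symmetric.

Call $g$ **admissible** if $\{g_*<g^*\}$ is negligible. No regularity is required away from $\Gamma$.

Let $A=\mathcal L^*$ be the Lévy operator of the reflected measure. Let $\mathcal L^{\ge r}\phi=\int_{|z|\ge r}(\phi(\cdot+z)-\phi)\,d\mu$, let $A^{\ge r}$ be its adjoint, and let $A^{<r}=A-A^{\ge r}$. Set

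$$G(a)=(a,f(a),b(a)),\qquad \Phi(a,c)=1_{a>c}\,(G(a)-G(c)),$$
$$D\varphi=(\partial_t\varphi,\nabla\varphi,A\varphi),\qquad D_r\varphi=(\partial_t\varphi,\nabla\varphi,A^{<r}\varphi).$$

**Definition.** A function $u\in L^\infty(M)$ with $u=g$ on $Q^c$ is an *entropy subsolution* if

$$\int_M\Phi(u,k)\cdot D_r\varphi+\int_M1_{u>k}\,\varphi\,\mathcal L^{\ge r}b(u)+\int_\Omega(u_0-k)^+\varphi(0)\ge0 \tag{1.2}$$

for all $r>0$, $k\in\mathbb R$ and $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$ with $(g-k)^+\varphi=0$ a.e. on $Q^c$. For a *supersolution*, replace $\Phi(u,k)$, $1_{u>k}$, $(u_0-k)^+$, $(g-k)^+$ by $\Phi(k,u)$, $-1_{u<k}$, $(k-u_0)^+$, $(k-g)^+$. An *entropy solution* is both.

The definition in [1] uses a Lipschitz constant $L_f$ of $f$, which is there taken globally Lipschitz without loss of generality. It allows all pairs $(k,\varphi)$ with $(b(g)-b(k))^+\varphi=0$ on $Q^c$. It integrates the first-order terms and the $\mathcal L^{\ge r}$ term over $Q$, and has $-L_f\int_\Gamma(g_\Gamma-k)^+\varphi$ on the right. For our smaller set of pairs this is exactly (1.2). So every entropy solution in the sense of [1] is one in our sense.

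### 1.3. New results

Put $\kappa(x)=\mu(x-\Omega^c)$ for $x\in\Omega$ and $\kappa(x)=\mu(x-\Omega)$ for $x\notin\Omega$. Let $\operatorname{osc}(f;I)$ be the diameter of $f(I)$, with value $0$ if $I$ is empty.

**Theorem 1 (comparison and $L^1$ estimate).** Let $u$ be a subsolution with data $(u_0,g)$ and $v$ a supersolution with data $(v_0,\tilde g)$, where $g,\tilde g$ are admissible. Assume that

$$\mu\text{ is symmetric,}\quad\text{or}\quad b(g_\Gamma)\le b(\tilde g_\Gamma)\text{ off a negligible set.} \tag{1.3}$$

Then for a.e. $t$,

$$\begin{aligned}\int_\Omega(u-v)^+(t)+\int_0^t\!\!\int_\Omega\kappa\,(b(u)-b(v))^+\le{}&\int_\Omega(u_0-v_0)^++\int_0^t\!\!\int_{\Omega^c}\kappa\,(b(g)-b(\tilde g))^+\\&+C_\Omega\int_0^t\!\!\int_{\partial\Omega}\operatorname{osc}(f;[\tilde g_\Gamma,g_\Gamma]),\end{aligned}\tag{1.4}$$

where $C_\Omega$ depends only on $\Omega$. In particular, for every $\mu$, the inequalities $u_0\le v_0$ and $g\le\tilde g$ imply $u\le v$.

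If $\mu$ is symmetric and $f$ is Lipschitz, the last term can be replaced by $L_f\int_0^t\int_{\partial\Omega}(g_\Gamma-\tilde g_\Gamma)^+$.

**Theorem 2 (existence and uniqueness).** For every admissible $g$ there is exactly one entropy solution. It belongs to $C([0,T];L^1(\Omega))$ and lies between the essential infimum and supremum of the data. If $f$ is Lipschitz, it also satisfies the definition of [1].

**Theorem 3 (stability).** Let $u_n,u$ be the solutions for $(f_n,b_n,\mu_n,u_{0,n},g_n)$ and $(f,b,\mu,u_0,g)$, with admissible, uniformly bounded data. Suppose that

- $f_n\to f$ and $b_n\to b$ locally uniformly, and $\int(|z|^2\wedge1)\,d|\mu_n-\mu|\to0$;
- $u_{0,n}\to u_0$ in $L^1(\Omega)$;
- $g_n\to g$ a.e., and uniformly within some fixed distance of $\Gamma$.

Then $u_n\to u$ in $L^1(Q)$.

The exterior term in (1.4) is finite if $\int(|z|\wedge1)\,d\mu<\infty$, or if $(b(g)-b(\tilde g))^+\le C\operatorname{dist}(\cdot,\Omega)$. It may be infinite otherwise, but Theorem 3 does not need it to be finite. Section 8 shows that uniqueness can fail for nonadmissible $g$.

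### 1.4. Method and credits

Superharmonic boundary cutoffs are central in the local theory [7, 8]. The authors of [1] remark that it is unclear whether nonlocal analogues exist, and this is the source of their regularity assumptions on $b$ and $g$.

We construct such cutoffs on Lipschitz epigraphs, where translation invariance gives a gradient bound. For symmetric $\mu$, an identity of Rellich type, in the spirit of [11], shows that they produce no mass on the boundary. Related probabilistic results on not hitting the boundary are in [12, 13].

We also use the following known ideas:

- Kružkov's doubling of variables, in the nonlocal form of [3, 4];
- Carrillo's splitting at a boundary level [5], localized as in [6];
- DiPerna's reduction of Young measures [9];
- an approximation of the convection modelled on Brenier's scheme [10].

No energy estimate is needed.

## 2. Superharmonic cutoffs

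Cover $\partial\Omega$ by finitely many balls $B$ such that, after a rotation, $\Omega\cap B=H\cap B$, where

$$H=\{x_d>\gamma(x')\},\qquad \operatorname{Lip}\gamma\le\Lambda .$$

By restricting $\gamma$ to a cube and reflecting, we may take it periodic in each variable. Let $\mathbb T$ be the corresponding torus (a point of measure one if $d=1$).

Put $e=e_d$, $K=\sqrt{1+\Lambda^2}$ and $\mathcal C=\{y_d\ge\Lambda|y'|\}$. The height $x_d-\gamma(x')$ is $K$-Lipschitz, $H+\mathcal C\subset H$, and

$$se+z\in\mathcal C\quad\text{whenever }s\ge K|z|. \tag{2.1}$$

Call $\theta$ *monotone* if $\theta(\cdot+y)\ge\theta$ a.e. for each $y\in\mathcal C$. If $\theta$ is smooth, monotone and $[0,1]$-valued, then (2.1) gives $|\nabla\theta|\le K\partial_d\theta$. Hence

$$[\theta]:=\sup_{x'}\int_{\mathbb R}|\nabla\theta(x',x_d)|\,dx_d\le K. \tag{2.2}$$

Fix an even mollifier $\eta\geq0$ supported in $B_{1/2}$, and put $\rho_\varepsilon=\eta_\varepsilon*\eta_\varepsilon$.

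**Lemma 2.1.** For each $\lambda>0$ there are a periodic monotone function $\zeta_\lambda:\mathbb R^d\to[0,1]$, vanishing on $H^c$, and a periodic Radon measure $\omega_\lambda\ge0$, supported in $H^c$, such that

$$A\zeta_\lambda=-\lambda(1-\zeta_\lambda)+\omega_\lambda\quad\text{in }\mathcal D'(\mathbb R^d). \tag{2.3}$$

Moreover, $\zeta_\lambda\to1_H$ in $L^1_{\rm loc}$ as $\lambda\to\infty$.

*Proof.* For $q>0$, the resolvent $q(q-A)^{-1}$ is an average of translations with respect to a probability measure. This measure is the law of the Lévy process generated by $A$ at an independent exponential time of rate $q$; see [14]. Thus, for $N>0$,

$$\zeta\mapsto(\lambda+N-A)^{-1}(\lambda+N1_H\zeta)$$

is a strict contraction of $L^\infty$. It preserves the class of periodic monotone $[0,1]$-valued functions. Its fixed point $\zeta^N$ therefore lies in this class, and satisfies

$$A\zeta^N=-\lambda(1-\zeta^N)+N1_{H^c}\zeta^N .$$

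Since $\mathcal L\phi\in L^1$ for test functions $\phi$, the last term is bounded in $L^1_{\rm loc}$ uniformly in $N$. Weak-* limits along a subsequence give $\zeta_\lambda$ and $\omega_\lambda$, with $\zeta_\lambda=0$ a.e. on $H^c$.

Finally, $\lambda\int(1-\zeta_\lambda)\phi\le\|\mathcal L\phi\|_1$ for $0\le\phi\in C_c^\infty(H)$. This gives the last assertion. ∎

**Lemma 2.2.** If $\mu$ is symmetric, then $\omega_\lambda(\partial H)=0$.

*Proof.* We work on $Y=\mathbb T\times\mathbb R$ and drop the index $\lambda$. Let $\nu=\omega|_{\partial H}$, a finite measure. Constants below do not depend on $\varepsilon\in(0,1)$.

Write $\Delta_zX=X(\cdot+z)-X$ and $\delta_z^2=\Delta_z+\Delta_{-z}$, so that $A=\frac12\int\delta_z^2\,d\mu$. Put $X=\zeta*\eta_\varepsilon$ and $Z=\zeta*\rho_\varepsilon$.

*Step 1: a Rellich estimate.* For $l>0$, let $\theta=X(\cdot+le)-X(\cdot-le)\ge0$. Then $\int_Y\theta\le2l|\mathbb T|$. By (2.2), $\Delta_zX\in L^1\cap L^\infty(Y)$, and translation invariance gives

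$$\int_Y\theta\,\delta_z^2X=-\int_Y\big(\Delta_zX(\cdot+le)-\Delta_zX(\cdot-le)\big)\Delta_zX=0 .$$

Since $|\delta_z^2X|\le C_\varepsilon(|z|^2\wedge1)$, Fubini's theorem gives $\int_Y\theta\,AX=0$. By (2.3),

$$\int_Y\theta*\eta_\varepsilon\,d\omega=\lambda\int_Y\theta\,(1-X)\le2\lambda l|\mathbb T| .$$

If $x\in\partial H$ and $l\ge K\varepsilon$, then $Z(x-le)=0$. Using also $Z\le1$, we obtain

$$\int Z(x+le)\,d\nu(x)\le C(l\wedge1)\qquad(l\ge K\varepsilon). \tag{2.4}$$

*Step 2: an upper bound.* By (2.3), $\nu*\rho_\varepsilon\le\lambda+AZ$. Let $x\in\partial H$ and $|s|\le K\varepsilon$. If $|z|\ge\varepsilon$, monotonicity and (2.1) give

$$\delta_z^2Z(x+se)\le2Z(x+2K|z|e).$$

If $|z|<\varepsilon$, they give

$$\delta_z^2Z(x+se)\le C\frac{|z|^2}{\varepsilon^2}\operatorname*{ess\,sup}_{B(x+se,2\varepsilon)}\zeta\le C\frac{|z|^2}{\varepsilon^2}Z(x+4K\varepsilon e).$$

Therefore, by (2.4),

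$$I_\varepsilon:=\int\!\!\int_{-K\varepsilon}^{K\varepsilon}(\nu*\rho_\varepsilon)(x+se)\,ds\,d\nu(x)\le C\varepsilon+C\int\min\{|z|^2,\varepsilon|z|,\varepsilon\}\,d\mu .$$

The right side tends to $0$ by dominated convergence.

*Step 3: a lower bound.* The function $\nu*\rho_\varepsilon$ vanishes at heights outside $[-K\varepsilon,K\varepsilon]$. So the inner integral in $I_\varepsilon$ may be taken over all of $\mathbb R$. Let $\nu'$ and $\eta_\varepsilon'$ be the projections of $\nu$ and $\eta_\varepsilon\,dx$ onto $\mathbb T$. Then

$$I_\varepsilon=\|\nu'*\eta_\varepsilon'\|_{L^2(\mathbb T)}^2\ge\nu(\partial H)^2/|\mathbb T| .$$

Hence $\nu=0$. ∎

## 3. A linear boundary lemma

A *field* is a bounded measurable map $W=(w_0,w_1,w_2):Q\to\mathbb R\times\mathbb R^d\times[0,\infty)$. Put

$$J_W(\psi)=\int_QW\cdot D\psi .$$

A nonnegative test function satisfies $A\psi\ge0$ at its zeros. Therefore

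$$J_W(\psi)\ge0\quad\text{if }\psi\ge0\text{ vanishes on }Q. \tag{3.1}$$

Call $W$ *outflowing at* $p\in\Gamma$ if there are a neighbourhood $U$ of $p$ and a finite measure $m\ge0$ on the **open** set $Q$ such that

$$J_W(\psi)\ge-\int_Q\psi\,dm\qquad\text{for all }0\le\psi\in C_c^\infty(U).$$

**Lemma 3.1.** Let $W$ be a field and $0\le S\in L^1(Q)$, and put $J(\psi)=J_W(\psi)+\int_QS\psi$. Let $\alpha,\beta\ge0$ be bounded and upper semicontinuous on $\Gamma$. Assume:

1. $J(\psi)\ge0$ for $0\le\psi\in C_c^\infty(Q)$.
2. For each $p\in\Gamma$ and $\varepsilon>0$, we can write $W=W'+W''$ as a sum of fields, with $W'$ outflowing at $p$, $|w_1''|\le\alpha(p)+\varepsilon$ and $w_2''\le\beta(p)+\varepsilon$.
3. Either $\mu$ is symmetric or $\{\beta>0\}$ is negligible.

Then $J(\psi)\ge-3K\int_\Gamma\alpha\psi$ for all $0\le\psi\in C_c^\infty(M)$.

*Proof.* By assumption 1 and (3.1), $J\ge0$ on nonnegative test functions vanishing near $\Gamma$. By a partition of unity, we may thus assume that $\psi$ is supported in $(0,T)\times B$, with $B,H$ as in Section 2. Put $Q_B=(0,T)\times(H\cap B)$.

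*Step 1: localization.* Fix $\varepsilon>0$ and positive continuous functions $\tilde\alpha,\tilde\beta$ on $M$ with $\tilde\alpha>\alpha$ and $\tilde\beta>\beta$ on $\Gamma$.

By assumption 2, we can cover $\Gamma\cap\operatorname{supp}\psi$ by finitely many open sets $U_i$, with decompositions $W=W_i'+W_i''$ and measures $m_i$. We can arrange that the outflow inequality for $W_i'$ holds in $U_i$, and that $|w_{1,i}''|\le\tilde\alpha$ and $w_{2,i}''\le\tilde\beta$ on $U_i\cap Q$.

Choose $0\le\psi_i\in C_c^\infty(U_i)$ with $\sum\psi_i\le\psi$ and equality near $\Gamma$. By taking their supports close enough to $\Gamma$, we ensure that

$$\sum_i\int_Q\psi_i\,dm_i\le\varepsilon,\qquad\iint\sup_{x_d}\Big(\tilde\alpha\sum_i\psi_i\Big)dx'\,dt\le\int_\Gamma\tilde\alpha\psi+\varepsilon .$$

Let $\theta\in C_b^\infty(\mathbb R^d)$ with $0\le\theta\le1$. Then

$$J(\theta\psi)\ge\sum_iJ_W(\theta\psi_i)\ge-\varepsilon+\sum_iJ_{W_i''}(\theta\psi_i).$$

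Outside $B$ we have $A(\theta\psi_i)\ge0$. Inside $B$ we write $A(\theta\psi_i)=\psi_iA\theta+\mathcal R_i\theta$, where

$$\mathcal R_i\theta=\theta A\psi_i+\int\Delta_{-z}\theta\,\Delta_{-z}\psi_i\,d\mu(z).$$

This gives, with $C$ independent of $\theta$,

$$J(\theta\psi)\ge-\varepsilon-[\theta]\Big(\int_\Gamma\tilde\alpha\psi+\varepsilon\Big)-C\int_{H\cap B}\theta+\sum_i\int_{Q_B}w_{2,i}''\big(\psi_iA\theta+\mathcal R_i\theta\big). \tag{3.2}$$

If $[\theta_n]\le2K$ and $0\le\theta_n\le1$, then $\|\Delta_z\theta_n\|_{L^1(B)}\le C(|z|\wedge1)$. For such a sequence, dominated convergence in $z$ shows that

$$\theta_n\to\theta\text{ in }L^1_{\rm loc}\quad\Longrightarrow\quad\mathcal R_i\theta_n\to\mathcal R_i\theta\text{ in }L^1(Q_B). \tag{3.3}$$

*Step 2: the layer between two cutoffs.* Define

$$\zeta_{\lambda,\delta}^\pm=(\zeta_\lambda*\rho_\delta)(\cdot\pm2K\delta e),\qquad\omega_{\lambda,\delta}=(\omega_\lambda*\rho_\delta)(\cdot-2K\delta e).$$

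Then $0\le\zeta^-\le\zeta^+\le1$ and $\zeta^-\psi\in C_c^\infty(Q)$. On $H$,

$$A\zeta^+=-\lambda(1-\zeta^+),\qquad A\zeta^-=-\lambda(1-\zeta^-)+\omega_{\lambda,\delta}.$$

Fix $\lambda$ and take $\theta=\zeta^+-\zeta^-$ in (3.2). We have $[\theta]\le2K$, $A\theta\ge-\omega_{\lambda,\delta}$ on $H$, and $\theta\to0$ in $L^1_{\rm loc}$ as $\delta\to0$. Moreover $\omega_{\lambda,\delta}\to\omega_\lambda$ vaguely and $\omega_\lambda(H)=0$, so

$$\limsup_{\delta\to0}\int_{Q_B}\tilde\beta\psi\,\omega_{\lambda,\delta}\le\int_0^T\!\!\int_{\partial H}\tilde\beta\psi\,d\omega_\lambda\,dt .$$

Let $\delta\to0$ using (3.3), then let $\varepsilon\to0$, and then let $\tilde\alpha\downarrow\alpha$ and $\tilde\beta\downarrow\beta$. The integral $\int_0^T\int_{\partial H}\beta\psi\,d\omega_\lambda\,dt$ vanishes by assumption 3 and Lemma 2.2. Hence

$$\liminf_{\delta\to0}J\big((\zeta^+_{\lambda,\delta}-\zeta^-_{\lambda,\delta})\psi\big)\ge-2K\int_\Gamma\alpha\psi .$$

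We can therefore choose $\delta_n\to0$ such that $\zeta_n^\pm=\zeta^\pm_{n,\delta_n}$ satisfy

$$\liminf_nJ\big((\zeta_n^+-\zeta_n^-)\psi\big)\ge-2K\int_\Gamma\alpha\psi. \tag{3.4}$$

*Step 3: the remaining layer.* Take $\theta_n=1-\zeta_n^+$. Then $[\theta_n]\le K$ and $\theta_n\to1_{H^c}$ in $L^1_{\rm loc}$. On $H$, the functions $A\theta_n=n\theta_n$ are nonnegative. They converge in $\mathcal D'(H)$ to $\kappa_H(x)=\mu(x-H^c)$, and so are bounded in $L^1_{\rm loc}(H)$.

By monotonicity and (2.1), $n\theta_n(x)$ is at most the mean of $n\theta_n$ over $B(x-se,s/K)$. Thus these functions are locally uniformly bounded in $H$, and they converge weak-* in $L^\infty$ on compact subsets of $H$. By positivity and exhaustion,

$$\liminf_n\int_{Q_B}w_{2,i}''\psi_iA\theta_n\ge\int_{Q_B}w_{2,i}''\psi_i\kappa_H .$$

On $H$ we have $\mathcal R_i1_{H^c}\ge-\psi_i\kappa_H$. By (3.3), the last sum in (3.2) therefore has nonnegative lower limit. Removing $\varepsilon$ and $\tilde\alpha$ as before, we get

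$$\liminf_nJ\big((1-\zeta_n^+)\psi\big)\ge-K\int_\Gamma\alpha\psi. \tag{3.5}$$

Adding (3.4), (3.5) and $J(\zeta_n^-\psi)\ge0$ proves the lemma. ∎

## 4. Kato pairs

We isolate the consequences of the entropy inequalities that survive weak limits. Fix $R$ strictly larger than the sup norms of all solutions and data involved. Levels $k$ will lie in $[-R,R]$.

In this section $u,v$ may be Young measures $(u_p),(v_p)$ on $[-R,R]$; functions are identified with Dirac masses. For continuous $\Psi$, the expression $\Psi(u,v)$ means $\iint\Psi(a,c)\,du_p(a)\,dv_p(c)$, and $u\vee k$ is the image of $u$ under $a\mapsto a\vee k$.

For $h\in\mathbb R^{1+d}$, put $v^h=v(\cdot+h)$. Approximating $\Psi$ uniformly by finite sums of products shows that $h\mapsto\Psi(u,v^h)$ is continuous in $L^1_{\rm loc}$.

For open sets $U,V\subset M$, write **$u\preceq v$ on $(U,V)$** if

$$\int\Phi(u,v^h)\cdot D\psi\ge0\quad\text{for all }h\text{ and all }0\le\psi\in C_c^\infty(U\cap(V-h)). \tag{4.1}$$

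Let $U\subset M$ be a ball centred on $\Gamma$. Call $k$ an *upper level* for $g$ on $U$ if $k>\operatorname{ess\,sup}_{U\setminus Q}g$, and a *lower level* if $k<\operatorname{ess\,inf}_{U\setminus Q}g$.

We call $(u,v)$ a **Kato pair**, with data $(u_0,g)$ and $(v_0,\tilde g)$, if $u=g$ and $v=\tilde g$ on $Q^c$ and the following hold.

**(K1)** $u\preceq v$ on $(Q,Q)$.

**(K2)** For all sufficiently small balls $U$ as above:

- if $k$ is an upper level for $g$, then $u\vee k\preceq v$ on $(U,Q)$ and $u\vee k\preceq k$ on $(U,U)$;
- if $k$ is a lower level for $\tilde g$, then $u\preceq v\wedge k$ on $(Q,U)$ and $k\preceq v\wedge k$ on $(U,U)$.

**(K3)** For all $k$ and $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$,

$$\int_M\Phi(u,k)\cdot D\varphi+\int_\Omega(u_0-k)^+\varphi(0)\ge0,\qquad\int_M\Phi(k,v)\cdot D\varphi+\int_\Omega(k-v_0)^+\varphi(0)\ge0 .$$

We will use three identities, each obtained by splitting an interval. For $k_1\le k_2$ and any $k$,

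$$\Phi(a\vee k,c)=\Phi(a,c\vee k)+\Phi(k,c),\qquad\Phi(a,c\wedge k)=\Phi(a\wedge k,c)+\Phi(a,k), \tag{4.2}$$

$$\Phi(a,c)=\Phi(a,c\vee k_2)+\Phi(a\wedge k_1,c)+\Phi(a\wedge k_2,c\vee k_1). \tag{4.3}$$

**Lemma 4.1.** An entropy subsolution $u$ and an entropy supersolution $v$ form a Kato pair.

*Proof.* Call a function a *local subsolution in $U$* if it satisfies (1.2) for all $k,r$ and all $0\le\varphi\in C_c^\infty(U)$. Define local supersolutions similarly.

We first show that a local subsolution $u$ in $U$ and a local supersolution $v$ in $V$ satisfy (4.1). By translation invariance, take $h=0$. Let $p=(t,x)$ and $q=(s,y)$, and let $\phi(p,q)=\psi(p)j_\varepsilon(p-q)$, where $j_\varepsilon$ is a space-time mollifier.

Use $k=v(q)$ in the inequality for $u$, and $k=u(p)$ in the inequality for $v$. Integrate and add. With $w(p,q)=(b(u(p))-b(v(q)))^+$, we have

$$1_{u(p)>v(q)}\big(\mathcal L^{\ge r}b(u)(p)-\mathcal L^{\ge r}b(v)(q)\big)\le\int_{|z|\ge r}\big(w(t,x+z,s,y+z)-w(p,q)\big)d\mu .$$

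Hence

$$\iint j_\varepsilon(p-q)\,\Phi(u(p),v(q))\cdot D\psi(p)+\iint w\,\big(A_x^{<r}\phi+A_y^{<r}\phi-j_\varepsilon A^{<r}\psi\big)\ge0 .$$

For $r<1$, the operator $A^{<r}$ is a compensated integral over $|z|<r$ plus the drift $c_r\cdot\nabla$, where $c_r=\int_{r\le|z|<1}z\,d\mu$. The drifts cancel because $(\nabla_x+\nabla_y)\phi=j_\varepsilon\nabla\psi$. The second integral is thus $O_\varepsilon\big(\int_{|z|<r}|z|^2d\mu\big)$. Letting $r\to0$ and then $\varepsilon\to0$ gives (4.1). In particular (K1) holds.

Now let $k$ be an upper level for $g$ on $U$. For any $l\in\mathbb R$, inequality (1.2) holds at level $k\vee l$ for all $0\le\varphi\in C_c^\infty(U)$. Moreover,

$$1_{u>k\vee l}\,\mathcal L^{\ge r}b(u)\le1_{u\vee k>l}\,\mathcal L^{\ge r}b(u\vee k).$$

Indeed, this is clear where $u>k\vee l$. Elsewhere, either the right indicator vanishes or $u\vee k$ takes its minimum value $k$.

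Together with (4.2) and $\int_MD_r\varphi=0$, this shows that $u\vee k$ is a local subsolution in $U$. Symmetrically, $v\wedge k$ is a local supersolution in $U$ when $k$ is a lower level for $\tilde g$. Constants are both local sub- and supersolutions. This proves (K2).

Finally, (K3) follows from (1.2), the inequality $1_{u>k}\mathcal L^{\ge r}b(u)\le\mathcal L^{\ge r}(b(u)-b(k))^+$, and their analogues for $v$. ∎

Condition (K3) implies

$$\operatorname*{ess\,lim}_{t\downarrow0}\int_\Omega\big[(u(t)-u_0)^++(v_0-v(t))^+\big]=0. \tag{4.4}$$

To see this, note that for $0\le\phi\in C_c^\infty(\Omega)$ and a.e. $t$, it gives

$$\int(u(t)-k)^+\phi\le\int(u_0-k)^+\phi+C_\phi t.$$

Apply this to finitely many pairs $(k_i,\phi_i)$ with $\sum\phi_i\le1$, chosen so that $\int_\Omega(1-\sum\phi_i)+\sum\int|u_0-k_i|\phi_i$ is arbitrarily small. The argument for $v$ is the same.

**Proposition 4.2.** Let $(u,v)$ be a Kato pair with admissible exterior data. Then (1.4) holds in each of the following cases:

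**(a)** $g_\Gamma<\tilde g_\Gamma$ off a negligible set;

**(b)** $(u,u)$ and $(v,v)$ are also Kato pairs, and (1.3) holds.

*Proof.* Let $W=\Phi(u,v)|_Q$ and

$$S(t,x)=\int_{x+z\notin\Omega}(b(g)-b(\tilde g))^+(t,x+z)\,d\mu(z).$$

Then $\int_\Omega S=\int_{\Omega^c}\kappa\,(b(g)-b(\tilde g))^+$. There is nothing to prove at times when the right side of (1.4) is infinite. So, after shortening the time interval, we may assume $S\in L^1(Q)$. Assumption 1 of Lemma 3.1 is then (K1) with $h=0$.

*Step 1: the decomposition.* Let $\Sigma=\{g^*\ge\tilde g_*\}$, a closed subset of $\Gamma$. For $p\notin\Sigma$, choose

$$g^*(p)<k_1=k_2<\tilde g_*(p).$$

For $p\in\Sigma$ in case (b), choose $k_1$ slightly below and $k_2$ slightly above the interval

$$I(p)=[g_*(p)\wedge\tilde g_*(p),\ g^*(p)\vee\tilde g^*(p)].$$

In both situations, use (4.3) to write $W=W'+W''$ with

$$W'=\Phi(u,v\vee k_2)+\Phi(u\wedge k_1,v),\qquad W''=\Phi(u\wedge k_2,v\vee k_1).$$

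Then $|w_1''|\le\operatorname{osc}(f;[k_1,k_2])$ and $w_2''\le b(k_2)-b(k_1)$. For $p\in\Sigma$ in case (a), simply take $W'=0$.

The bounds in assumption 2 of Lemma 3.1 thus hold with

- $\alpha=\beta=C1_\Sigma$ in case (a), where $\Sigma$ is negligible;
- $\alpha=1_\Sigma\operatorname{osc}(f;I)$ and $\beta=1_\Sigma\operatorname{osc}(b;I)$ in case (b).

These functions are upper semicontinuous. Off a negligible set, they equal $\operatorname{osc}(f;[\tilde g_\Gamma,g_\Gamma])$ and $(b(g_\Gamma)-b(\tilde g_\Gamma))^+$, respectively. So assumption 3 holds.

It remains to check that $W'$ is outflowing at $p$. We treat $\Phi(u,v\vee k)$ with $k=k_2$. The other summand is symmetric: one translates $u$ instead of $v$ and uses the second identity in (4.2).

*Step 2: a finite measure.* On a small ball $U$ centred at $p$, the number $k$ is an upper level for $g$. We claim that, after shrinking $U$, there is a finite measure $m\ge0$ on $U\cap Q$ with

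$$\int_M\Phi(k,v)\cdot D\psi=\int\psi\,dm\qquad(\psi\in C_c^\infty(U\cap Q)). \tag{4.5}$$

If $p\notin\Sigma$, then $k$ is a lower level for $\tilde g$. By (K2), the left side is a nonnegative distribution on all of $U$. It is therefore a Radon measure on $U$, and the claim follows.

If $p\in\Sigma$, we are in case (b) and $k$ is an upper level for $\tilde g$. By (K2) for $(v,v)$, the map $\psi\mapsto\int\Phi(v,k)\cdot D\psi$ is a nonnegative Radon measure on $U$. By (K3) for $(v,v)$ at the levels $\pm R$, we have $\int G(v)\cdot D\psi=0$ for $\psi\in C_c^\infty(Q)$. Since $\Phi(k,v)-\Phi(v,k)=G(k)-G(v)$, the claim follows again.

*Step 3: inward translation.* Let $U'$ be the concentric ball of half the radius. Let $h=(0,se)$, where $e$ is the vertical direction of a chart at $p$. For $U$ and $s>0$ small,

$$U'+h\subset U,\qquad U'\cap(Q\cup\Gamma)\subset Q-h .$$

Put $W_h=\Phi(u,v^h\vee k)$. For $0\le\psi\in C_c^\infty(U'\cap(Q-h))$, (K2), (4.2) and (4.5) give

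$$\int_MW_h\cdot D\psi\ge-\int_{U\cap Q}\psi(\cdot-h)\,dm .$$

The function $W_h$ vanishes on $U\setminus Q$. On $Q^c\setminus U$, only jumps of length at least $\operatorname{dist}(U',U^c)$ contribute to $D\psi$. Hence, with $C$ independent of $h$ and $\psi$,

$$J_{W_h}(\psi)\ge-\int_{U\cap Q}\psi(\cdot-h)\,dm-C\int_M\psi. \tag{4.6}$$

Let $\vartheta_j(x)$ be smooth $[0,1]$-valued cutoffs, equal to $1$ near $\overline\Omega$ and supported within distance $1/j$ of it. For any $0\le\psi\in C_c^\infty(U')$, inequality (4.6) applies to $\vartheta_j\psi$ when $j$ is large. By (3.1), $J_{W_h}(\psi)\ge J_{W_h}(\vartheta_j\psi)$. Letting $j\to\infty$ and then $s\to0$, we obtain

$$\int_Q\Phi(u,v\vee k)\cdot D\psi\ge-\int_{U\cap Q}\psi\,dm-C\int_Q\psi .$$

This is the outflow property.

*Step 4: conclusion.* Apply Lemma 3.1 with $\psi=\phi(t)\vartheta_j(x)$, where $0\le\phi\in C_c^\infty(0,T)$. On $\Omega$,

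$$-A\vartheta_j(x)=\int(1-\vartheta_j(x-z))\,d\mu(z)\ge0 .$$

This converges to $\kappa(x)$ for a.e. $x$, since $|\partial\Omega|=0$. Fatou's lemma gives

$$\frac d{dt}\int_\Omega w_0+\int_\Omega\kappa w_2\le\int_\Omega S+3K\int_{\partial\Omega}\alpha\quad\text{in }\mathcal D'(0,T).$$

Integrating and using (4.4) yields (1.4) with $C_\Omega=3K$. ∎

Lemma 4.1 and Proposition 4.2(b) already prove (1.4) for entropy *solutions*. In particular, entropy solutions are unique.

## 5. Compactness

The product $1_{u>k}\mathcal L^{\ge r}b(u)$ need not be stable under Young measure convergence when $\mu$ is singular. We avoid it by passing to the limit only after doubling the variables.

**Lemma 5.1.** Let $\sup_n\|u_n\|_\infty<R$, and let $u_n\to g$ a.e. on $Q^c$, with $g$ admissible. Suppose that $(u_n,u_n)$ satisfies (K1)–(K3) *asymptotically* for the data $(u_0,g)$. This means that, for each fixed ball, level, shift and test function, the relevant left side has nonnegative lower limit. Then $(u_n)$ is relatively compact in $L^1(Q)$.

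*Proof.* Pass to a subsequence generating a Young measure $u$. Then $u=g$ on $Q^c$, and (K3) passes to the limit.

Consider (K1), with a shift $h_0$ and a test function $\psi$. The same $\psi$ is allowed for all $h$ near $h_0$. For a mollifier $j$ supported near $h_0$, Fatou's lemma gives

$$\liminf_n\int j(h)\int\Phi(u_n,u_n^h)\cdot D\psi\,dh\ge0 .$$

For continuous $\Psi_2$, the averages $\int j(h)\Psi_2(u_n^h)\,dh$ converge pointwise and boundedly. We can therefore pass to the limit when $\Phi$ is replaced by a product $\Psi_1(a)\Psi_2(c)$. By uniform approximation, we can do so for $\Phi$ itself. Thus

$$\int j(h)\int\Phi(u,u^h)\cdot D\psi\,dh\ge0 .$$

Concentrating $j$ at $h_0$ gives (K1). The same argument gives (K2).

So $(u,u)$ is a Kato pair. Proposition 4.2(b) yields $\iint(a-c)^+du_p(a)\,du_p(c)=0$ for a.e. $p\in Q$. Hence $u_p$ is a Dirac mass, and the subsequence converges strongly. ∎

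**Remark 5.2.** If $u_n\to u$ boundedly a.e., all terms of (1.2) converge whenever $|\{u=k\}\cap Q|=0$. This excludes only countably many $k$. The excluded levels are recovered by approximation from above, because the left side of (1.2) is right-continuous in $k$ and the constraint on $(k,\varphi)$ persists when $k$ increases. For supersolutions, approximate from below.

## 6. Proof of Theorem 2

Let $m_-$ and $m_+$ be the essential infimum and supremum of the data. Choose Borel representatives with values in $[m_-,m_+]$, and fix $R>\max|m_\pm|$.

### 6.1. A monotone approximation

Let $f_n$ be mollifications of $f$, and put $a_n=f_n'$. Choose $\tau_n>0$ with

$$\tau_n\Big(1+|c_{1/n}|^2+\sup_{[-R,R]}|a_n|^2\Big)\to0 .$$

Define finite nonnegative measures by

$$\mu^n=1_{|z|\ge1/n}\,\mu+\tau_n^{-1}\delta_{-\tau_nc_{1/n}},\qquad\Pi_n(d\xi,dz)=\tau_n^{-1}d\xi\,\delta_{-\tau_na_n(\xi)}(dz)+db(\xi)\,\mu^n(dz),$$

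where $\xi\in[-R,R]$. Atoms at $z=0$ have no effect below. Set

$$\mathcal A_nu(x)=\iint\big(1_{u(x+z)>\xi}-1_{u(x)>\xi}\big)\,d\Pi_n=:N_n[u](x)-P_n(u(x)).$$

The function $P_n$ is continuous and nondecreasing. The map $N_n$ preserves order and increasing pointwise limits. We solve

$$\partial_tu_n=\mathcal A_nu_n\text{ in }Q,\qquad u_n=g\text{ in }Q^c,\qquad u_n(0)=u_0. \tag{6.1}$$

Start from $u^0=m_-$ in $Q$, and keep all iterates equal to $g$ in $Q^c$. For each $x\in\Omega$, solve the scalar equation

$$\partial_tu^{j+1}+P_n(u^{j+1})=N_n[u^j],\qquad u^{j+1}(0)=u_0 .$$

A solution exists by Carathéodory's theorem. Since $P_n$ is nondecreasing, it is unique and depends monotonically and continuously on the initial value and on the forcing in $L^1(0,T)$. In particular, it is measurable in $x$.

By induction, $m_-\le u^j\le u^{j+1}\le m_+$. The increasing limit solves (6.1) and is Lipschitz in $t$ on $Q$.

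### 6.2. Compactness of the approximation

For functions $u,v$ with values in $[-R,R]$, put

$$\chi(t,x,\xi)=1_{v(t,x)\le\xi<u(t,x)},\qquad E_n\chi=\iint\big(\chi(t,x+z,\xi)-\chi(t,x,\xi)\big)\,d\Pi_n .$$

Considering the cases $u>v$ and $u\le v$ separately gives

$$1_{u>v}(\mathcal A_nu-\mathcal A_nv)\le E_n\chi. \tag{6.2}$$

The same inequality holds for any nonnegative part of $\Pi_n$. Moving the translations onto a test function and applying Taylor's formula gives

$$\int_M\big((u-v)^+\partial_t\varphi+\varphi E_n\chi\big)=\int_M\Phi(u,v)\cdot D\varphi+o(1), \tag{6.3}$$

uniformly in $u,v$.

Suppose that $\partial_tu\le\mathcal A_nu$ in $U$ and $\partial_tv\ge\mathcal A_nv$ in $V$, for functions that are Lipschitz in time there. By (6.2) and (6.3) applied to $(u,v^h)$, inequality (4.1) holds up to $o(1)$. This gives (K1) asymptotically for $(u_n,u_n)$. Comparing with constants and keeping the initial term gives (K3).

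If $k$ is an upper level for $g$ on $U$, then

$$\partial_t(u_n\vee k)\le\mathcal A_n(u_n\vee k)\quad\text{a.e. in }U .$$

Where $u_n>k$, this follows from (6.1) and the monotonicity of $N_n$. Elsewhere, including on $U\setminus Q$, the left side is zero and the right side is nonnegative. The reverse inequality holds for $u_n\wedge k$ at lower levels. So (K2) holds asymptotically as well.

By Lemma 5.1, a subsequence converges a.e. to a function $u$ with $m_-\le u\le m_+$.

### 6.3. The limit is an entropy solution

Fix $r>0$, $k\in[-R,R]$ and $n>1/r$. Remove $db(\xi)\,1_{|z|\ge r}\mu(dz)$ from $\Pi_n$, and let $E_n^r$ correspond to the remaining measure. With $\chi=1_{k\le\xi<u_n}$, (6.2) gives

$$\partial_t(u_n-k)^+\le1_{u_n>k}\,\mathcal L^{\ge r}b(u_n)+E_n^r\chi\quad\text{in }Q. \tag{6.4}$$

If $(g-k)^+\varphi=0$ on $Q^c$, then $\varphi E_n^r\chi\ge0$ there. Multiply (6.4) by $\varphi$, integrate over $Q$, and enlarge the last integral to $M$. The analogue of (6.3) with $D_r$, together with Remark 5.2, gives (1.2).

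For $k\ge R$, (1.2) is trivial. For $k<-R$, the constraint forces $\varphi=0$ on $Q^c$, and (1.2) coincides with the inequality for $k=-R$.

The supersolution inequalities follow in the same way from the pair $(k,u_n)$. Thus $u$ is the entropy solution. By uniqueness, it does not depend on $R$.

### 6.4. The definition of [1]

Let $f$ be Lipschitz, so that $|a_n|\le L_f$. Let $E_n^f$ be the part of $E_n$ coming from the first summand of $\Pi_n$. Suppose that $\chi=1_{\tilde g\le\xi<g}$ on $Q^c$, with $\tilde g$ admissible. We claim that, for smooth $\varphi\ge0$,

$$\limsup_n\int_0^t\!\!\int_\Omega\varphi\,E_n^f(\chi1_{Q^c})\le L_f\int_0^t\!\!\int_{\partial\Omega}(g_\Gamma-\tilde g_\Gamma)^+\varphi. \tag{6.5}$$

The integral on the left equals

$$\frac1{\tau_n}\int_{-R}^R\int_0^t\int_{\{y\notin\Omega,\ y+\tau_na_n(\xi)\in\Omega\}}\chi(t',y,\xi)\,\varphi(t',y+\tau_na_n(\xi))\,dy\,dt'\,d\xi .$$

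Each such $y$ has the form $x-s\tau_na_n(\xi)$ with $(x,s)\in\partial\Omega\times[0,1]$. This parametrization has Jacobian at most $\tau_nL_f$.

Let $g^\varepsilon$ be the essential supremum of $g$, and $\tilde g_\varepsilon$ the essential infimum of $\tilde g$, over the ball of radius $\varepsilon$ about a point of $\Gamma$. By the area formula, the displayed integral is at most

$$L_f\int_0^t\!\!\int_{\partial\Omega}(g^\varepsilon-\tilde g_\varepsilon)^+\varphi+o(1).$$

Letting $\varepsilon\to0$ proves (6.5).

Now assume only that $(b(g)-b(k))^+\varphi=0$ on $Q^c$, and take $R>|k|$. In (6.4), split $E_n^r\chi$ into its $db$ part, $E_n^f(\chi1_Q)$ and $E_n^f(\chi1_{Q^c})$.

After multiplication by $\varphi$, the first two terms are nonnegative on $Q^c$, so they are treated as in Section 6.3. The third is bounded by (6.5) with $\tilde g=k$. The limit is the subsolution inequality of [1]. The supersolution inequality is analogous.

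### 6.5. Time continuity

Fix $0\le\phi\in C_c^\infty(\Omega)$ and put $y_s(t)=\int|u(t+s)-u(t)|\phi$. Condition (K1) for $(u,u)$, with $h=\pm(s,0)$, gives $y_s'\le e_s$ in $\mathcal D'(0,T-s)$, where

$$e_s(t)=\int\big(|f(u(t+s))-f(u(t))|\,|\nabla\phi|+|b(u(t+s))-b(u(t))|\,|A\phi|\big)\,dx .$$

By continuity of translations, $\|y_s\|_1+\|e_s\|_1\to0$ as $s\to0$. Hence, for each $t_0>0$,

$$\operatorname*{ess\,sup}_{(t_0,T-s)}y_s\le t_0^{-1}\|y_s\|_1+\|e_s\|_1\to0 .$$

Since $u$ is bounded and $\phi$ is arbitrary, $u$ has a uniformly continuous $L^1(\Omega)$-valued representative on each interval $(t_0,T)$. Continuity at $t=0$ follows from (4.4). This completes the proof of Theorem 2. ∎

## 7. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** The $u_n$ are uniformly bounded by Theorem 2. By Lemma 4.1, each $(u_n,u_n)$ is a Kato pair for its own equation.

The corresponding functions $\Phi$ converge uniformly on $[-R,R]^2$. The corresponding expressions $D\varphi$ and $D_r\varphi$ converge in $L^1$. On small balls, an upper or lower level for $g$ is also one for $g_n$ when $n$ is large. So Lemma 5.1 applies. Let $\bar u$ be the a.e. limit of a subsequence.

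Let $(g-k)^+\varphi=0$ on $Q^c$. Split $\varphi=\vartheta_j\varphi+(1-\vartheta_j)\varphi$, with $j$ so large that $g_n\to g$ uniformly on the support of $\vartheta_j$.

The second summand vanishes on $Q$ and wherever $\bar u>k$. So (1.2) holds for it, because $A^{<r}$ of a nonnegative function is nonnegative at its zeros.

For $k'>k$ and large $n$, we have $(g_n-k')^+\vartheta_j\varphi=0$ on $Q^c$. Passing to the limit as in Remark 5.2 gives (1.2) for the first summand.

The supersolution case is symmetric. Thus $\bar u$ is an entropy solution, and $\bar u=u$ by uniqueness. ∎

**Proof of Theorem 1.** Let $\hat u^\varepsilon$ be the entropy solution with data $(u_0,g+\varepsilon)$. Proposition 4.2(a), applied to $(u,\hat u^\varepsilon)$, gives $u\le\hat u^\varepsilon$. By Theorem 3, $u\le\hat u$, where $\hat u$ is the solution with data $(u_0,g)$. Similarly $v\ge\hat v$, where $\hat v$ is the solution with data $(v_0,\tilde g)$.

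Estimate (1.4) holds for $(\hat u,\hat v)$ by Proposition 4.2(b). Its left side is nondecreasing in $u$ and nonincreasing in $v$, so it holds for $(u,v)$.

Finally, let $\mu$ be symmetric and $f$ Lipschitz. Then $c_{1/n}=0$, so we may take $\mu^n=1_{|z|\ge1/n}\mu$. Let $\kappa_n\uparrow\kappa$ be the corresponding weights, and let $u_n,v_n$ be the approximations (6.1) of $\hat u,\hat v$.

Integrate (6.2) over $(0,t)\times\Omega$. Since $\int_\Omega E_n^f(\chi1_Q)\le0$, we obtain

$$\begin{aligned}\int_\Omega(u_n-v_n)^+(t)+\int_0^t\!\!\int_\Omega\kappa_n(b(u_n)-b(v_n))^+\le{}&\int_\Omega(u_0-v_0)^++\int_0^t\!\!\int_{\Omega^c}\kappa\,(b(g)-b(\tilde g))^+\\&+\int_0^t\!\!\int_\Omega E_n^f(\chi1_{Q^c}).\end{aligned}$$

Fatou's lemma and (6.5) give the last assertion of Theorem 1. ∎

## 8. Admissibility cannot be dropped

Take $\Omega=(0,1)$, $f(u)=b(u)=u$, $\mu=0$ and $u_0=0$. Let

$$g(t,x)=1_E(x),\qquad E=\bigcup_{j\ge1}(-2^{-j},-2^{-j}+4^{-j}).$$

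Then $\delta^{-1}\int_{-\delta}^0g\,dx\to0$ as $\delta\to0$, but $g_*=0$ and $g^*=1$ at $x=0$.

For $c\in[0,1]$, let $u=c\,1_{x<t}$ in $Q$ and $u=g$ in $Q^c$. The left side of (1.2) equals

$$\int_0^T(u(t,1-)-k)^+\varphi(t,1)\,dt-\int_0^T(c-k)^+\varphi(t,0)\,dt .$$

The last integral vanishes. This is clear for $k\ge1$, while for $k<1$ the constraint forces $\varphi(t,0)=0$. The supersolution inequalities hold for the same reason.

Every $c\in[0,1]$ therefore gives an entropy solution. For this notion of solution, continuity of $g$ at almost every boundary point cannot be replaced by the existence of an averaged $L^1$ trace.
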